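\documentclass{amsart}

\usepackage{amssymb}

\title{The nonabelian product modulo sum, via free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\head}{\operatorname{head}}
\DeclareMathOperator{\topprod}{\circledast}

\begin{document}

\keywords{archipelago group, topologist's product, free product, locally free group}
\subjclass[2020]{Primary 20E06; Secondary 03E75, 20E08, 55Q52}

\begin{abstract}
A short proof is given of Corson's theorem that the topologist's product of groups $H_n$ with $1<|H_n|\leq 2^{\aleph_0}$, taken modulo the finite words, has only one isomorphism type. The subgroup theory of free products takes the place of the cancellation theory of infinite words. Corson's assumption that the $H_n$ have no involutions is not needed, so the argument also confirms a conjecture of Conner, Hojka and Meilstrup.
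\end{abstract}

\maketitle

\section{Introduction}

For abelian groups $A_n$, the product modulo sum $\prod_{n\in\omega}A_n/\bigoplus_{n\in\omega}A_n$ is algebraically compact, by a theorem of Balcerzyk \cite[Corollary 6.1.12]{Fu}. In other words, many infinite systems of equations can be solved in it. The quotient nevertheless remembers a good deal about the $A_n$: the constant sequences $\mathbb{Z}/2$, $\mathbb{Z}/3$ and $\mathbb{Q}$ yield nonzero vector spaces over three different prime fields. In the nonabelian analogue one can also solve infinite systems of equations, and we use this to show that the factors are forgotten.

The analogue is built from the \emph{topologist's product} $\topprod_{n\in\omega}H_n$, a group of infinite words in which each $H_n$ is used finitely often \cite{E}. Killing the finite words produces the \emph{archipelago group}
\[
\mathcal{A}(\{H_n\}_{n\in\omega})=\topprod_{n\in\omega}H_n\big/\langle\langle *_{n\in\omega}H_n\rangle\rangle
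\]
of Conner, Hojka and Meilstrup \cite{CHM}. When every $H_n$ is infinite cyclic, this is the fundamental group of the harmonic archipelago and is written $\mathcal{A}$. We prove the following.

\begin{maintheorem}
Let $\{H_n\}_{n\in\omega}$ be any sequence of groups with $1<|H_n|\leq 2^{\aleph_0}$ for every $n$. Then $\mathcal{A}(\{H_n\}_{n\in\omega})\simeq\mathcal{A}$.
\end{maintheorem}

For groups without involutions this is the main theorem of Corson \cite{C1}, whose proof is the only earlier one known to us. The case of involutions is left open there and is again recorded as open in \cite{C3}. Taking $H_n=\mathbb{Z}/2$ answers \cite[Question 1]{CHM} affirmatively, as conjectured in that paper. Both assertions of \cite[Theorem A]{CHM} also follow (see \cite{C1} for the error in their original proof). The bound $2^{\aleph_0}$ cannot be raised, by \cite[Theorem 9]{CHM}.

From Corson \cite{C1,C2} we take the overall plan: a back-and-forth construction of length $2^{\aleph_0}$, in which each step has continuum many candidates and fewer are excluded. In \cite{C1} the partial isomorphisms are defined on subgroups closed under taking subwords. They are encoded by coherent matchings between the domains of reduced words. They are extended separately over concatenations of order types $\omega$ and $\mathbb{Q}$, and a further transfinite recursion reduces an arbitrary word to these cases.

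We need none of this apparatus, nor even the notion of a reduced infinite word. We ask only that a subgroup respect the free decompositions which split off the first few $H_n$, and we call its image in the archipelago group \emph{closed}. The proof then consists of two statements, each about a single archipelago group.
\begin{itemize}
\item Adjoining finitely many elements to a closed subgroup $S$ gives the free product of $S$ with a free group (Proposition \ref{relfree}).
\item If $S$ is closed and $|S|<2^{\aleph_0}$, then the union of any ascending sequence of such free products embeds over $S$, with closed image (Proposition \ref{embed}).
\end{itemize}
These are relative versions of two known theorems. Herfort and Hojka showed that archipelago groups are locally free \cite[Theorem 11]{HH} (for $\mathcal{A}$ see \cite[Theorem B]{CHM}), and Hojka showed that every countable locally free group embeds in $\mathcal{A}$ \cite{Ho}. We assume neither theorem. The only results quoted are textbook facts about free groups and free products.

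Section \ref{product} contains everything we use about infinite words, and Section \ref{freeproducts} gives two lemmas on free products. The two statements above are proved in Sections \ref{closed} and \ref{towers}, and they are combined in Section \ref{conclusion}.

\section{The topologist's product}\label{product}

Fix a sequence $\{G_n\}_{n\in\omega}$ of nontrivial groups, and put
\[
M_n=G_0*\cdots*G_{n-1},\qquad M=\bigcup_{n\in\omega}M_n=*_{n\in\omega}G_n .
\]
A \emph{letter} is an element of the disjoint union of the sets $G_n\setminus\{1\}$. A \emph{word} is a family of letters indexed by a totally ordered set, in which each $G_n$ occupies only finitely many positions. Retaining only the letters from $G_0,\ldots,G_{n-1}$ in a word $W$ and multiplying them gives an element $p_n(W)\in M_n$. Identify $W$ and $W'$ if $p_n(W)=p_n(W')$ for all $n$. The classes form the group $P=\topprod_{n\in\omega}G_n$ under concatenation. A word is inverted by reversing its order and inverting its letters.

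The finite words form a copy of $M$ in $P$. The maps $p_n\colon P\to M_n$ are retractions whose kernels decrease and have trivial intersection. We write
\[
\pi\colon P\longrightarrow A=P/\langle\langle M\rangle\rangle=\mathcal{A}(\{G_n\}_{n\in\omega})
\]
for the quotient map. Let $P_n\leq P$ be the subgroup represented by words having no letters from $G_0,\ldots,G_{n-1}$. The next lemma is standard.

\begin{lemma}\label{decomp}
For each $n$ we have $P=M_n*P_n$.
\end{lemma}

\begin{proof}
The letters from $G_0,\ldots,G_{n-1}$ cut a word into finitely many pieces, each representing an element of $P_n$. So $M_n$ and $P_n$ generate $P$. Given finitely many nontrivial elements taken alternately from $M_n$ and $P_n$, choose $m\geq n$ so that $p_m$ kills none of them. Their images lie alternately in the two factors of $M_m=M_n*(G_n*\cdots*G_{m-1})$, so their product is nontrivial.
\end{proof}

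Let $r_n\colon P\to P_n$ be the retraction which kills $M_n$. Then $\pi r_n=\pi$, and $r_mr_n=r_m$ for $m\geq n$. The kernels $\langle\langle M_n\rangle\rangle$ of the $r_n$ increase to $\langle\langle M\rangle\rangle$, which gives the following (compare \cite[Proposition 14]{CHM}).

\begin{obs}\label{limit}
For $x,x'\in P$ we have $\pi(x)=\pi(x')$ if and only if $r_n(x)=r_n(x')$ for all sufficiently large $n$.
\end{obs}

Equations will be solved by infinite substitution, a device which goes back to Higman \cite{Hi} (see also \cite{HH}). We write $F(Z)$ for the free group on a set $Z$.

\begin{lemma}\label{solve}
Let $n_0<n_1<\cdots$ be natural numbers and let $Z_0,Z_1,\ldots$ be disjoint sets of unknowns. For each $j$ and each $z\in Z_j$ let $w_z\in P_{n_j}*F(Z_{j+1})$. Then the system of all the equations $z=w_z$ has a solution in $P$ in which the unknowns of $Z_j$ take values in $P_{n_j}$.
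\end{lemma}

\begin{proof}
For $z\in Z_j$, write $w_z$ as a finite concatenation of symbols from $Z_{j+1}^{\pm1}$ and words with letters in $\bigcup_{n\geq n_j}G_n$. Start with the single symbol $z$. In each of $\omega$ rounds, replace every occurrence $v^{\pm1}$ of an unknown by the string $w_v^{\pm1}$, with no cancellation. Letters are never erased or reordered, so the letters written during the whole process form a totally ordered family $W_z$.

Each round inserts finitely many words, and letters of a given $G_n$ are inserted in only finitely many rounds. Hence $W_z$ is a word, and it represents an element of $P_{n_j}$. By construction, $W_z$ is obtained from $w_z$ by substituting $W_v$ for each unknown $v$.
\end{proof}

\section{Two lemmas on free products}\label{freeproducts}

The \emph{rank} $\rk L$ of a group $L$ is the least size of a generating set. Besides normal forms in free and amalgamated products, we use the following facts, for which see \cite{LS} and \cite[Chapter I]{Se}.
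\begin{itemize}
\item (Kurosh) A subgroup $L\leq K*Q$ is the free product of a free group and a family of subgroups of the form $L\cap gKg^{-1}$ or $L\cap gQg^{-1}$. Every subgroup of either form is conjugate in $L$ to a member of the family.
\item (Grushko) $\rk(L*L')=\rk L+\rk L'$.
\item (Hopf property) A surjective homomorphism $F\to F'$ of free groups with $\rk F\leq\rk F'<\infty$ is an isomorphism.
\item (Bass--Serre) Let $\Gamma$ be the graph whose vertices are the cosets $gK$ and $gQ$ in $K*Q$ and whose edges are the elements $g\in K*Q$, the edge $g$ joining $gK$ to $gQ$. Then $\Gamma$ is a tree, on which $K*Q$ acts by left multiplication.
\end{itemize}
Both lemmas of this section are routine applications of the tree $\Gamma$.

\begin{lemma}\label{factor}
Suppose that $L\leq K*Q$ meets every conjugate of $K$ and of $Q$ trivially, and that $S$ is generated by a subgroup of $K$ and a subgroup of $Q$. Then $L\cap S$ is a free factor of $L$.
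\end{lemma}

\begin{proof}
The edges $g$ and $gx$ share a vertex whenever $x\in K\cup Q$, so the edges belonging to $S$ form a subtree $\Gamma_S$. Since $L$ acts freely on $\Gamma$, the map of connected graphs
\[
(L\cap S)\backslash\Gamma_S\longrightarrow L\backslash\Gamma
\]
induces the inclusion $L\cap S\to L$ on fundamental groups. This map is injective on edges, for if $g'=\ell g$ with $g,g'\in S$ and $\ell\in L$, then $\ell\in L\cap S$. It is therefore an identification of vertices followed by the inclusion of a subgraph. Up to homotopy, identifying vertices amounts to attaching new edges. Thus each of the two steps includes the fundamental group as a free factor.
\end{proof}

\begin{lemma}\label{conjugates}
Let $H\leq K*Q$ be finitely generated with $H\cap K=1$. There is a finite set $E\subseteq K$ such that $H$ and the subgroups $kQk^{-1}$, for $k\in K\setminus E$, generate their free product.
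\end{lemma}

\begin{proof}
An element $x\notin K$ has a unique expression $k_0q_1k_1\cdots q_lk_l$ with $l\geq1$, $k_i\in K$ and $q_i\in Q$, in which only $k_0$ and $k_l$ are allowed to be trivial. Put $\head(x)=k_0$. This is the first edge of the geodesic in $\Gamma$ from the vertex $K$ to the vertex $xK$. Let $E=\{\head(h):1\neq h\in H\}$.

Let $\Delta$ be a finite subtree containing the vertex $K$ and its translates by a finite generating set of $H$. Then $H\Delta$ is connected, so it contains the geodesic from $K$ to $hK$ for every $h\in H$. Hence $E$ lies in finitely many cosets $Hg$. Each of these contains at most one element of $K$, because $H\cap K=1$. So $E$ is finite.

Now let $x_1,\ldots,x_t$ be nontrivial elements of the listed subgroups, with neighbors taken from different members of the list. Nontrivial elements of $kQk^{-1}$ have head $k$, so $\head(x_i^{-1})\neq\head(x_{i+1})$. In the product $x_1\cdots x_t$, the element of $K$ formed at the $i$th junction is $\head(x_i^{-1})^{-1}\head(x_{i+1})\neq1$. The product is therefore nontrivial.
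\end{proof}

\section{Closed subgroups}\label{closed}

We first examine finitely generated subgroups of $P$ and of $A$.

\begin{lemma}\label{deep}
If $L\leq P$ is finitely generated, then for all sufficiently large $m$ it meets every conjugate of $P_m$ trivially.
\end{lemma}

\begin{proof}
We induct on $\rk L$, and may assume $L\neq1$. Choose $n$ with $p_n(L)\neq1$ and apply Kurosh's theorem to $L\leq M_n*P_n$. Consider the nontrivial factors which lie in conjugates of $P_n$. They are killed by $p_n$, so they are proper free factors of $L$. By Grushko's theorem there are finitely many of them, and each has smaller rank than $L$. So the conclusion holds for all of them once $m\geq n$ is large. It then holds for $L$, since a nontrivial element of $L$ which is conjugate into $P_m\leq P_n$ is conjugate into one of these factors.
\end{proof}

The next lemma is \cite[Theorem 11]{HH}. We include a proof, which is now quick.

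\begin{lemma}\label{locfree}
Every finitely generated subgroup $H\leq A$ is free.
\end{lemma}

\begin{proof}
Let $d=\rk H$, and let $L\leq P$ be any subgroup generated by $d$ elements with $\pi(L)=H$. By Lemma \ref{deep} and Kurosh's theorem, $L=F*L'$, where $F$ is free and $L'$ is generated by conjugates of elements of $M$. Then $\pi(F)=H$, so $\rk F\geq d$. Grushko's theorem shows that $L=F$ is free of rank $d$.

The same reasoning applies to each $r_n(L)$. By the Hopf property every $r_n$ is injective on $L$, and so $\pi$ is injective on $L$ by Observation \ref{limit}.
\end{proof}

A \emph{section} of a subgroup $H\leq A$ is a homomorphism $s\colon H\to P$ with $\pi s=\mathrm{id}_H$. If $s$ is a section, then so is each $r_ns$, and $s(H)$ meets every conjugate of $M$ trivially. If $R\leq P$ and $H\leq\pi(R)$ is finitely generated, then by Lemma \ref{locfree} there is a section $H\to R$.

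\begin{definition}
A subgroup $R\leq P$ is \emph{split} if $R=\langle M,R\cap P_n\rangle$ for every $n$. A subgroup of $A$ is \emph{closed} if it is the image under $\pi$ of a split subgroup. (No topology is involved.)
\end{definition}

A split subgroup $R$ contains every $G_i$, and $G_i\leq P_n$ for $i\geq n$. So $R$ is generated by $M_n$ and $R\cap P_n$, and in particular $r_n(R)\leq R$. Both $M$ and $P$ are split, so $1$ and $A$ are closed.

\begin{lemma}\label{closure}
The following hold.
\begin{enumerate}
\item A subgroup generated by any family of closed subgroups is closed.
\item Let $R$ be split and $n_0<n_1<\cdots$. If sets $X_j\subseteq P_{n_j}$ satisfy $X_j\subseteq\langle R,X_{j+1}\rangle$ for all $j$, then $\langle R,\bigcup_jX_j\rangle$ is split.
\item A countable subset of a closed subgroup $S$ lies in a countable closed subgroup contained in $S$.
\end{enumerate}
\end{lemma}

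\begin{proof}
A subgroup generated by split subgroups is evidently split, which gives (1). For (2), given $n$, the subgroup in question is generated by $M$, by $R\cap P_n$, and by the $X_j$ with $n_j\geq n$.

For (3), it suffices by (1) to treat a single element $\pi(x)$, where $x$ lies in a split subgroup $R$ with $\pi(R)=S$. Put $X_0=\{x\}$. Since $R$ is split, we can recursively choose finite sets $X_{j+1}\subseteq R\cap P_{j+1}$ with $X_j\subseteq\langle M,X_{j+1}\rangle$. By (2) the subgroup $\langle M,\bigcup_jX_j\rangle\leq R$ is split, and its image in $A$ is countable.
\end{proof}

In any group, say that a family $Y$ of elements is \emph{free over} a subgroup $S$ if the natural map $S*F(Y)\to\langle S,Y\rangle$ is an isomorphism. This holds exactly when $Y$ is free over every finitely generated subgroup of $S$.

\begin{proposition}\label{relfree}
If $S\leq A$ is closed and $X\subseteq A$ is finite, then $\langle S,X\rangle=\langle S,Y\rangle$ for some finite set $Y$ which is free over $S$.
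\end{proposition}

\begin{proof}
Choose $Y$ of least size with $\langle S,Y\rangle=\langle S,X\rangle$. Let $C\leq S$ be finitely generated. We show that $Y$ is free over $C$.

Write $S=\pi(R)$ with $R$ split, and take a section $s$ of the free group $H=\langle C,Y\rangle$. Observation \ref{limit}, applied to the generators of $C$, gives $r_ns(C)\leq r_n(R)\leq R$ for large $n$. Replacing $s$ by $r_ns$, we may assume $s(C)\leq R$.

By Lemma \ref{deep} there is an $m$ such that $L=s(H)$ meets all conjugates of $P_m$ trivially. As $s$ is a section, $L$ also meets all conjugates of $M_m$ trivially. Since $R=\langle M_m,R\cap P_m\rangle$, Lemma \ref{factor} shows that $L\cap R$ is a free factor of $L$. Applying the isomorphism $\pi\colon L\to H$, we obtain
\[
H=C'*F\qquad\text{with}\qquad C\leq C'\leq S,
\]
where $C'$ and $F$ are free of finite rank. Now $\langle S,F\rangle=\langle S,H\rangle=\langle S,Y\rangle$, so $|Y|\leq\rk F$ by the choice of $Y$. The natural surjection $C'*F(Y)\to H$ is therefore an isomorphism, by the Hopf property. Thus $Y$ is free over $C'$, and hence over $C$.
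\end{proof}

\section{Extension to a tower}\label{towers}

\begin{definition}
A group $B$ is a \emph{tower} over a subgroup $S$ if there are finite sets $Y_j\subseteq B$, each free over $S$, such that
\[
\langle S,Y_0\rangle\leq\langle S,Y_1\rangle\leq\cdots\qquad\text{and}\qquad B=\bigcup_{j\in\omega}\langle S,Y_j\rangle .
\]
\end{definition}

In this section $S$ lies in $A$, while $B$ is an abstract group which we wish to embed in $A$. Over a countable base we construct continuum many independent embeddings at once. They are indexed by the set $2^\omega$ of infinite binary sequences, and $\alpha|j\in2^j$ denotes the first $j$ terms of $\alpha\in2^\omega$.

\begin{lemma}\label{copies}
Let $C\leq A$ be countable and closed, and let $B$ be a tower over $C$. There are embeddings $\theta^\alpha\colon B\to A$, for $\alpha\in2^\omega$, each the identity on $C$, whose images are closed and generate their free product amalgamated over $C$.
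\end{lemma}

\begin{proof}
Let the sets $Y_j$ witness that $B$ is a tower. Write $C$ as the union of finitely generated subgroups $C_0\leq C_1\leq\cdots$ with $Y_j\subseteq\langle C_{j+1},Y_{j+1}\rangle$. Then $B$ is the ascending union of the groups
\[
B_j=\langle C_j,Y_j\rangle=C_j*F(Y_j).
\]

\emph{Lifting $C$.} Write $C=\pi(R)$ with $R$ split. We choose integers $n_j$ and sections $s_j\colon C_j\to R\cap P_{n_j}$ such that
\begin{equation}\label{sections}
n_{j+1}\geq n_j+4\qquad\text{and}\qquad r_{n_{j+1}}s_j=s_{j+1}\ \text{ on }C_j .
\end{equation}
Begin with $n_0=0$ and any section $s_0\colon C_0\to R$. Given $s_j$, take any section $s\colon C_{j+1}\to R$. By Observation \ref{limit} there is an $n\geq n_j+4$ such that $r_ns$ and $r_ns_j$ agree on $C_j$. Put $n_{j+1}=n$ and $s_{j+1}=r_ns$.

\emph{The maps.} Lemma \ref{decomp}, applied to the sequence $\{G_n\}_{n\geq n_j}$, gives
\[
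P_{n_j}=K_j*Q_j,\qquad\text{where}\quad K_j=G_{n_j}*G_{n_j+1},\quad Q_j=P_{n_j+2}.
\]
The group $K_j$ is infinite and meets $s_j(C_j)$ trivially. By Lemma \ref{conjugates} we can choose elements $k_{\sigma,y}\in K_j$, for $\sigma\in2^j$ and $y\in Y_j$, such that
\begin{equation}\label{independent}
s_j(C_j)\text{ and the subgroups }k_{\sigma,y}Q_jk_{\sigma,y}^{-1}\text{ generate their free product.}
\end{equation}
Also choose $q_j\in G_{n_j+2}*G_{n_j+3}$ of infinite order.

For each $\alpha\in2^\omega$ there are homomorphisms $\theta^\alpha_j\colon B_j\to P_{n_j}$, extending the $s_j$, such that
\begin{equation}\label{system}
\theta^\alpha_j(y)=k_{\alpha|j,y}\;q_j\,\theta^\alpha_{j+1}(y)\;k_{\alpha|j,y}^{-1}\qquad(j\in\omega,\ y\in Y_j).
\end{equation}
Indeed, an extension of $s_j$ to $B_j$ is specified by arbitrary values on $Y_j$. Regard these values as unknowns, one for each pair $(j,y)$. Since $y\in C_{j+1}*F(Y_{j+1})$, the right side of \eqref{system} is a finite product of constants from $P_{n_j}$ and of unknowns of level $j+1$ and their inverses. So Lemma \ref{solve} applies.

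The retraction $r_{n_{j+1}}$ kills $K_j$ and $q_j$ and fixes $P_{n_{j+1}}$. Thus \eqref{sections} and \eqref{system} give
\begin{equation}\label{compatible}
r_{n_{j+1}}\theta^\alpha_j=\theta^\alpha_{j+1}\ \text{ on }B_j .
\end{equation}
Hence the maps $\pi\theta^\alpha_j$ fit together to give a homomorphism $\theta^\alpha\colon B\to A$ which is the identity on $C$.

\emph{The images are closed.} From \eqref{system} and the inclusions $M\leq R$ and $s_j(C_j)\leq R$ we get $\theta^\alpha_j(B_j)\leq\langle R,\theta^\alpha_{j+1}(B_{j+1})\rangle$. By Lemma \ref{closure} (2) the subgroup $\langle R,\bigcup_j\theta^\alpha_j(B_j)\rangle$ is split. Its image in $A$ is $\theta^\alpha(B)$.

\emph{Independence.} It remains to show that
\[
x=\theta^{\alpha_1}(b_1)\cdots\theta^{\alpha_l}(b_l)\neq1
\]
whenever $l\geq1$, all $b_i\in B\setminus C$, and $\alpha_i\neq\alpha_{i+1}$ for $i<l$. (The case $l=1$ gives the injectivity of each $\theta^\alpha$.) Let $I=\{\alpha_1,\ldots,\alpha_l\}$. Consider any $j$ so large that all the $b_i$ lie in $B_j$ and the restrictions $\alpha|j$, for $\alpha\in I$, are distinct.

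For $y\in Y_j$ the element $q_j\theta^\alpha_{j+1}(y)$ lies in $Q_j$. It has infinite order, because $p_{n_j+4}$ sends it to $q_j$. By \eqref{independent} and \eqref{system}, the family of elements $\theta^\alpha_j(y)$, for $(\alpha,y)\in I\times Y_j$, is free over $s_j(C_j)$. So the maps $\theta_j^\alpha$, for $\alpha\in I$, combine to embed $C_j*F(I\times Y_j)$ in $P$. This group is the free product of $|I|$ copies of $B_j$ amalgamated over $C_j$. As $b_i\in B_j\setminus C_j$, it follows that
\[
x_j=\theta^{\alpha_1}_j(b_1)\cdots\theta^{\alpha_l}_j(b_l)\neq1 .
\]
Fix one such $j$. By \eqref{compatible} we have $r_{n_t}(x_j)=x_t\neq1$ for all $t\geq j$. Hence $x=\pi(x_j)\neq1$ by Observation \ref{limit}.
\end{proof}

To pass to a larger base, we show that a finite subset of the base can interfere with only finitely many of these copies.

\begin{proposition}\label{embed}
Let $S\leq A$ be closed with $|S|<2^{\aleph_0}$, and let $B$ be a tower over $S$. There is an embedding $B\to A$ which is the identity on $S$ and has closed image.
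\end{proposition}

\begin{proof}
Let the sets $Y_j$ witness that $B$ is a tower. By Lemma \ref{closure} (3) there is a countable closed $C\leq S$ with $Y_j\subseteq\langle C,Y_{j+1}\rangle$ for all $j$. Then $B'=\bigcup_j\langle C,Y_j\rangle$ is a tower over $C$. Take embeddings $\theta^\alpha\colon B'\to A$ as in Lemma \ref{copies}. For $I\subseteq2^\omega$ let $D_I$ be generated by $C$ and the $\theta^\alpha(B')$ with $\alpha\in I$. The subgroup $D=D_{2^\omega}$ is closed by Lemma \ref{closure} (1).

For each finite $X\subseteq S$, Proposition \ref{relfree} applied to $D$ gives $\langle D,X\rangle=D*F_X$ for some subgroup $F_X$. Choose a finite set $I(X)\subseteq2^\omega$ with $X\subseteq D_{I(X)}*F_X$. The union of all the sets $I(X)$ has cardinality at most $|S|+\aleph_0<2^{\aleph_0}$, so we may fix $\alpha\in2^\omega$ outside it.

For any $j$ and $X$, Lemma \ref{copies} shows that the subgroup of $D$ generated by $D_{I(X)}$ and $\theta^\alpha(Y_j)$ is naturally
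\[
D_{I(X)}*_C\bigl(C*F(Y_j)\bigr)=D_{I(X)}*F(Y_j).
\]
Working in $D*F_X$, we conclude that $\theta^\alpha(Y_j)$ is free over $D_{I(X)}*F_X$, and so over $\langle X\rangle$. As $X$ was arbitrary, $\theta^\alpha(Y_j)$ is free over $S$.

Thus the identity on $S$ and the map $\theta^\alpha$ on $Y_j$ define an embedding $\psi_j$ of $\langle S,Y_j\rangle=S*F(Y_j)$ into $A$. The map $\psi_{j+1}$ agrees with $\theta^\alpha$ on $\langle C,Y_{j+1}\rangle\supseteq Y_j$, so it extends $\psi_j$. The union of the $\psi_j$ is an embedding of $B$. Its image $\langle S,\theta^\alpha(B')\rangle$ is closed by Lemma \ref{closure} (1).
\end{proof}

\section{Conclusion of the proof}\label{conclusion}

\begin{proposition}\label{step}
Let $A$ and $A'$ be the archipelago groups of two sequences of nontrivial groups. Let $\phi\colon S\to S'$ be an isomorphism between closed subgroups of $A$ and $A'$, with $|S|<2^{\aleph_0}$, and let $a\in A$. Then $\phi$ extends to an isomorphism between closed subgroups whose domain contains $a$ and has cardinality at most $|S|+\aleph_0$.
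\end{proposition}

\begin{proof}
By Lemma \ref{closure} there is a countable closed subgroup $C=\{c_0,c_1,\ldots\}$ containing $a$, and $B=\langle S,C\rangle$ is closed. Proposition \ref{relfree}, applied to each $\langle S,c_0,\ldots,c_j\rangle$, shows that $B$ is a tower over $S$. Identify $S$ with $S'$ by $\phi$ and apply Proposition \ref{embed} in $A'$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Let $A=\mathcal{A}(\{H_n\}_{n\in\omega})$ and $A'=\mathcal{A}$. A word has countably many positions, so it can be indexed by a subset of $\mathbb{Q}$. There are at most $2^{\aleph_0}$ letters, and hence both groups have cardinality at most $(2^{\aleph_0})^{\aleph_0}=2^{\aleph_0}$. List their elements, allowing repetition, as $\{a_\xi\}_{\xi<2^{\aleph_0}}$ and $\{a'_\xi\}_{\xi<2^{\aleph_0}}$.

We define an increasing chain of isomorphisms $\phi_\xi\colon S_\xi\to S'_\xi$, for $\xi<2^{\aleph_0}$, between closed subgroups of cardinality at most $|\xi|+\aleph_0$. Let $\phi_0$ be the isomorphism of trivial subgroups. Given $\phi_\xi$, use Proposition \ref{step} to add $a_\xi$ to the domain. Then apply that proposition to the inverse map to add $a'_\xi$ to the range, and call the result $\phi_{\xi+1}$. At limit ordinals take unions. These satisfy the cardinality bound, and their domains and ranges are closed by Lemma \ref{closure} (1). The union of all the $\phi_\xi$ is an isomorphism $A\to A'$.
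\end{proof}

We end by indicating why involutions have caused no trouble.

\begin{example}
Suppose that each $G_n$ contains an involution $g_n$. The substitution in Lemma \ref{solve} produces words $W_n=W_{n+1}g_nW_{n+1}^{-1}$, each equal to its own inverse. These are the words of \cite[Example 6.2]{C1}. The difficulty there is that images for all subwords of $W_0$ must be chosen together, compatibly with these symmetries. In our setting $\langle M,W_0,W_1,\ldots\rangle$ is already split, by Lemma \ref{closure} (2), and its image in $A$ is trivial. The other subwords of $W_0$ need not be considered at the same time. They enter the construction through Proposition \ref{step}, like any other elements.
\end{example}

\end{document}
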